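\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathtools}
\usepackage{hyperref}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sym}{sym}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[$L^2$-Restriction Bounds for Saito--Kurokawa Lifts]{$L^2$-Restriction Bounds for Saito--Kurokawa Lifts via Moments of Quadratic Twists}
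\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_g$ be the Saito--Kurokawa lift of a Hecke eigenform $g$ of weight $2k$ for $\SL_2(\Z)$, and let $N(F_g)$ be the normalised $L^2$-mass of its restriction to $\Hb \times \Hb$. Liu and Young conjectured that $N(F_g) \to 2$, whereas the best known upper bound, due to Anamby and Das, is $O_{\e}(k^{1 - 1/210 + \e})$. We show that $N(F_g) \ll_{\e} k^{1/8 + \e}$ for every $g$. We also show that the Lindel\"{o}f-strength bound $N(F_g) \leq k^{\e}$ holds for all but $O_{\e}(\log \log K)$ of the $\asymp K^2$ forms with $k \leq K$. Both results are unconditional.

By Ichino's formula, $N(F_g)$ is a first moment of $\GL_3 \times \GL_2$ $L$-functions. We bound it by a dual moment of the nonnegative central values $L(1/2,g \otimes \chi_{-D})$ with $D \leq k$. For the latter, we prove the hybrid second moment bound $O_{\e}(k^{1 + \e} X^{1/2})$ over $D \leq X \leq k^{1/2}$, which saves a factor of $X^{1/2}$ over the quadratic large sieve.
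\end{abstract}

\maketitle

\section{Introduction}

\subsection{\texorpdfstring{$L^2$}{L2}-Restriction Bounds for Saito--Kurokawa Lifts}

How much of the mass of an automorphic form can lie on a given submanifold? We consider this question for Siegel cusp forms of degree two and the diagonal $\Hb \times \Hb$ in the Siegel upper half-space $\Hb_2$, which consists of the matrices $\left(\begin{smallmatrix} \tau & z \\ z & \tau' \end{smallmatrix}\right)$ with $z = 0$.

Write $\Gamma \coloneqq \SL_2(\Z)$, and let $\BB_{\kappa}$ be the set of cuspidal Hecke eigenforms of weight $\kappa$ for $\Gamma$ with first Fourier coefficient $1$. Throughout, $k \geq 9$ is odd. Each $g \in \BB_{2k}$ has a Saito--Kurokawa lift $F_g$, a Siegel cusp form of weight $k + 1$ for $\Sp_4(\Z)$. Following Liu and Young \cite{LY14}, we set
\[N(F_g) \coloneqq \frac{v_1^{-2} \langle F_g|_{z = 0},F_g|_{z = 0} \rangle}{v_2^{-1} \langle F_g,F_g \rangle}.\]
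The Petersson inner products are taken over $(\Gamma \backslash \Hb)^2$ and $\Sp_4(\Z) \backslash \Hb_2$, and $v_1 = \pi/3$ and $v_2 = \pi^3/270$ are the volumes of $\Gamma \backslash \Hb$ and $\Sp_4(\Z) \backslash \Hb_2$. Our first theorem bounds this quantity for every form.

\begin{theorem}
\label{thm:all}
For every $g \in \BB_{2k}$, we have that $N(F_g) \ll_{\e} k^{\frac{1}{8} + \e}$.
\end{theorem}

Our second theorem gives the bound predicted by the generalised Lindel\"{o}f hypothesis outside a very thin set.

\begin{theorem}
\label{thm:most}
Fix $\e > 0$ and let $K \geq 9$. There are only $O_{\e}(1)$ forms $g \in \bigcup_{K^{1/2} < k \leq K} \BB_{2k}$ for which $N(F_g) > k^{\e}$. Consequently, $N(F_g) \leq k^{\e}$ for all but $O_{\e}(\log \log K)$ forms $g \in \bigcup_{k \leq K} \BB_{2k}$.
\end{theorem}

Ichino's formula \cite[Theorem 2.1]{Ich05} implies, as shown in \cite[Theorem 1.4]{LY14}, that
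\begin{equation}
\label{eqn:Ichino}
N(F_g) = \frac{4\pi^2}{5k L\left(\frac{3}{2},g\right) L(1,\sym^2 g)} \sum_{f \in \BB_{k + 1}} L\left(\frac{1}{2},\sym^2 f \otimes g\right).
\end{equation}
This is a family of $\asymp k$ $L$-functions of conductor $\asymp k^4$, so that the convexity bound for the sum is $O(k^2)$.

\begin{corollary}
\label{cor:main}
Fix $\e > 0$.
\begin{enumerate}[leftmargin=*,label=\textup{(\arabic*)}]
\item For every $g \in \BB_{2k}$, we have that
\[\sum_{f \in \BB_{k + 1}} L\left(\frac{1}{2},\sym^2 f \otimes g\right) \ll_{\e} k^{\frac{9}{8} + \e}.\]
The Lindel\"{o}f-on-average bound $O_{\e}(k^{1 + \e})$ holds for all but $O_{\e}(\log \log K)$ forms $g$ with $k \leq K$.
\item For $0 \leq r \leq 8$, we have that $\sum_{g \in \BB_{2k}} N(F_g)^r \ll_{\e} k^{1 + \e}$.
\item For all sufficiently large $k$, there are $\gg_{\e} k^{1 - \e}$ forms $g \in \BB_{2k}$ for which $N(F_g) > 1$.
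\end{enumerate}
\end{corollary}

The proof of Theorem \ref{thm:all} uses a new estimate for quadratic twists that is uniform in the weight. Let $\DD$ be the set of positive integers $D$ for which $-D$ is a fundamental discriminant, and let $\chi_{-D}$ be the associated quadratic character.

\begin{theorem}
\label{thm:second}
For $g \in \BB_{2k}$ and $1 \leq X \leq k^{1/2}$, we have that
\[\sum_{\substack{D \in \DD \\ D \leq X}} L\left(\frac{1}{2},g \otimes \chi_{-D}\right)^2 \ll_{\e} k^{1 + \e} X^{\frac{1}{2}}.\]
\end{theorem}

\subsection{Related Results}

\subsubsection{The Liu--Young Conjecture}

Liu and Young observed that the convexity bound gives $N(F_g) \ll k \log k$ and that the generalised Lindel\"{o}f hypothesis gives $N(F_g) \ll_{\e} k^{\e}$. They made a more precise prediction.

\begin{conjecture}[Liu--Young {\cite[Conjecture 1.6]{LY14}}]
\label{conj:LY}
As $k \to \infty$, we have that $N(F_g) \to 2$.
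\end{conjecture}

They proved this on average over both $g$ and $k$. Blomer, Khan, and Young \cite[Theorem 1.6]{BKY13} removed the average over $k$, showing that for some $\eta > 0$,
\begin{equation}
\label{eqn:BKY}
\frac{12}{2k - 1} \sum_{g \in \BB_{2k}} N(F_g) = 2 + O(k^{-\eta}).
\end{equation}
In particular, $N(F_g) \ll k$. By inserting an amplifier into \eqref{eqn:BKY}, Anamby and Das \cite[Theorem 1]{AD20} obtained $N(F_g) \ll_{\e} k^{1 - 1/210 + \e}$, which to our knowledge is the strongest earlier bound. Theorem \ref{thm:all} lowers the exponent from $209/210$ to $1/8$.

Liu and Young also asked for a better bound for the mean of $N(F_g)^2$, with the aim of producing more forms for which $N(F_g) > 1$ \cite[Section 1.4]{LY14}. Parts (2) and (3) of Corollary \ref{cor:main} answer this, and both are optimal up to the factor $k^{\e}$.

We do not prove Conjecture \ref{conj:LY} itself, nor do we show that the exceptional set in Theorem \ref{thm:most} is finite. In Section \ref{sect:conditional}, we show that any fixed zero-free half-plane for $L(s,\sym^2 g)$ would remove the exceptions.

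\subsubsection{Quadratic Twists in the Weight Aspect}

For the moment in Theorem \ref{thm:second}, Heath-Brown's quadratic large sieve \cite{H-B95} gives the bound $O_{\e}((kX)^{1 + \e})$. A hybrid Weyl-strength bound for each term, as in work of Young \cite{You17}, gives $O_{\e}(k^{2/3 + \e} X^{5/3})$. Theorem \ref{thm:second} is stronger than both once $X > k^{2/7}$.

The dependence of the first moment on the weight has been studied by Hoffstein and Kontorovich \cite{HoKo10}, in connection with the first nonvanishing twist, and by Lester and Radziwi\l{}\l{} \cite{LR20}, who proved mass equidistribution for forms of half-integral weight under the generalised Riemann hypothesis. The range that matters to us is that of $X$ smaller than $k$ by a power, where asymptotic formul\ae{} are unavailable.

\subsection{Method of Proof}

\subsubsection{Reduction to Moments of Quadratic Twists}

Define
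\begin{equation}
\label{eqn:Mdef}
M_g(X) \coloneqq \frac{\pi^2}{2k - 1} \sum_{\substack{D \in \DD \\ D \leq X}} \frac{L\left(\frac{1}{2},g \otimes \chi_{-D}\right)}{L(1,\sym^2 g)}.
\end{equation}
In Section \ref{sect:reciprocity}, we show that
\begin{equation}
\label{eqn:reduction}
N(F_g) \ll (\log k)^{13} \left(1 + \max_{1 \leq X \leq k} \left(\frac{k}{X}\right)^{\frac{1}{2}} M_g(X)\right).
\end{equation}
The reason is that the restriction of $F_g$ is governed by the product of a form of weight $k + 1/2$ and a fixed theta series. The theta series is bounded on compact sets, so $N(F_g)$ can only be large if the half-integral weight form has too much mass high in the cusp, and $M_g(X)$ measures its mass above height roughly $k/X$. Nelson \cite{Nel19} has used multiplication by a theta series to bound moments of twisted adjoint $L$-functions in the level aspect. There the theta series multiplies the form of integral weight instead.

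\subsubsection{Bounds for Moments of Quadratic Twists}

We separate the short range $X \leq k^{1/2}$ from the long range $X \geq k^{1/2}$. Most of the paper is devoted to the following estimates.

\begin{proposition}
\label{prop:ranges}
Let $g \in \BB_{2k}$.
\begin{enumerate}[leftmargin=*,label=\textup{(\arabic*)}]
\item In the short range $1 \leq X \leq k^{1/2}$, we have that $M_g(X) \ll_{\e} k^{-1/2 + \e} X^{3/4}$.
\item For $1 \leq X \leq k$, and in particular in the long range, we have that $M_g(X) \ll (X/k)^{1/4} \log k$.
\item Fix $\eta > 0$. With $O_{\eta}(1)$ exceptions, every $g \in \bigcup_{K^{1/2} < k \leq K} \BB_{2k}$ satisfies $M_g(X) \ll_{\eta} k^{\eta} (X/k)^{1/2}$ for all $1 \leq X \leq k$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:all} and \ref{thm:most} and Corollary \ref{cor:main}]
By parts (1) and (2) of Proposition \ref{prop:ranges}, the quantity $(k/X)^{1/2} M_g(X)$ is $O_{\e}(k^{\e} X^{1/4})$ in the short range and $O((k/X)^{1/4} \log k)$ in the long range. Both are $O_{\e}(k^{1/8 + \e})$, so \eqref{eqn:reduction} gives Theorem \ref{thm:all}. Part (3) with $\eta = \e/2$ gives the first assertion of Theorem \ref{thm:most}. Applying this to $K,K^{1/2},K^{1/4},\ldots$ gives the second.

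Part (1) of Corollary \ref{cor:main} now follows from \eqref{eqn:Ichino} and \eqref{eqn:norm} below. Part (2) follows by using Theorem \ref{thm:all} for the $O_{\e}(1)$ exceptional forms in $\BB_{2k}$. For part (3), note that the sum in \eqref{eqn:BKY} is $(2 + o(1)) \# \BB_{2k}$. The forms with $N(F_g) \leq 1$ contribute at most $\# \BB_{2k}$ and the exceptional forms contribute $o(k)$. The remaining forms therefore contribute $\gg k$, and each contributes at most $k^{\e}$.
\end{proof}

In the short range, we pass from single Fourier coefficients of half-integral weight to products of two of them. By work of Kohnen \cite{Koh85}, such a product is a sum over binary quadratic forms of discriminant $D_1 D_2$, each term being the value of one fixed sum of Bessel functions at a point of the plane. A set of $X$ large central values thereby forces this function to be large on average over a set of about $X^3$ points, and these points are well spaced when $X \leq k^{1/2}$. We limit this by an $L^4$-estimate. Taking products of coefficients in order to improve a convexity bound is an idea of Iwaniec \cite{Iwa92}, who used multiplicativity where we use Kohnen's formula. The $L^4$-estimate is a curvature argument of the kind used by Zygmund \cite{Zyg74}. It is a $J$-Bessel analogue of the estimate behind Ki's bound for the $L^4$-norm of a Hecke--Maa\ss{} cusp form \cite{Ki23}.

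In the long range, we use nonnegativity and the Hecke relations to move mass from the indices $D$ to the indices $D\ell^2$, in the spirit of Soundararajan's proof that mass does not escape on the modular surface \cite{Sou10}. The amplifier of Iwaniec and Sarnak \cite{IS95} then gives part (2) of Proposition \ref{prop:ranges}. An essentially lossless amplifier exists unless the Hecke eigenvalues of $g$ are abnormally small at many primes. We count such $g$ by the large sieve method of Linnik \cite{Lin42}, which was adapted to automorphic forms by Duke and Kowalski \cite{DK00}; see \cite{BTZ22} for log-free estimates of this type.

\section{Automorphic Preliminaries}

Implied constants are absolute unless indicated otherwise. We write $e(x) \coloneqq e^{2\pi ix}$, $\tau = u + iv$, and $d\mu \coloneqq v^{-2} \, du \, dv$. All $L$-functions are normalised to have central point $1/2$.

\subsection{Forms of Integral Weight}

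The Hecke eigenvalues $\lambda_f(n)$ of $f \in \BB_{\kappa}$ are real and satisfy Deligne's bound $|\lambda_f(n)| \leq d(n)$. In particular, $L(3/2,f) \asymp 1$. We have that
\begin{equation}
\label{eqn:norm}
\langle f,f \rangle = \frac{2}{\pi} \frac{\Gamma(\kappa)}{(4\pi)^{\kappa}} L(1,\sym^2 f), \qquad \frac{1}{\log \kappa} \ll L(1,\sym^2 f) \ll (\log \kappa)^3,
\end{equation}
the lower bound being from \cite{HL94} and its appendix. The next lemma, a form of the Rankin--Selberg approximate functional equation, isolates one eigenform by a linear combination of about $k$ Hecke operators.

\begin{lemma}
\label{lem:isolate}
Let $g \in \BB_{2k}$. There is a sequence $\alpha(n)$ satisfying
\[\alpha(n) \ll_{\sigma} d(n) \frac{\log k}{k} \left(\frac{k}{n}\right)^{\sigma}\]
for every $\sigma > 0$ such that $\sum_{n = 1}^{\infty} \alpha(n) \lambda_{g'}(n) = \delta_{g,g'}$ for all $g' \in \BB_{2k}$.
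\end{lemma}

\begin{proof}
The completed Rankin--Selberg $L$-function
\[\Lambda(s) \coloneqq (2\pi)^{-2s} \Gamma(s) \Gamma(s + 2k - 1) \zeta(2s) \sum_{n = 1}^{\infty} \frac{\lambda_g(n) \lambda_{g'}(n)}{n^s}\]
satisfies $\Lambda(s) = \Lambda(1 - s)$. It has at most simple poles at $s = 0$ and $s = 1$, away from which it is holomorphic and bounded in vertical strips. Its residue at $s = 1$ is $\delta_{g,g'} (2\pi)^{-2} \Gamma(2k) L(1,\sym^2 g)$.

Let $G(s) \coloneqq (2s - 1) e^{s(s - 1)}$, so that $G(1 - s) = -G(s)$ and $G(1) = 1$. Moving the contour to $\Re(s) = -1$ and replacing $s$ by $1 - s$ shows that $\frac{1}{2\pi i} \int_{(2)} \Lambda(s) G(s) \, ds$ is equal to the above residue. We may therefore take
\[\alpha(n) \coloneqq \frac{4\pi^2 \lambda_g(n)}{L(1,\sym^2 g)} \frac{1}{2\pi i} \int_{(2)} (4\pi^2 n)^{-s} \frac{\Gamma(s + 2k - 1)}{\Gamma(2k)} \Gamma(s) \zeta(2s) G(s) \, ds.\]
Since $G(1/2) = 0$, the integrand is holomorphic for $\Re(s) > 0$. On the line $\Re(s) = \sigma$, the ratio of gamma functions is $O_{\sigma}(k^{\sigma - 1})$. Together with \eqref{eqn:norm}, this gives the stated bound.
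\end{proof}

\subsection{Forms of Half-Integral Weight}

Let $g \in \BB_{2k}$, and let
\[h(\tau) = \sum_{\substack{n \geq 1 \\ n \equiv 0,3 \ (\mathrm{mod}\ 4)}} c_h(n) e(n\tau)\]
be an eigenform with real coefficients in the Kohnen plus space of weight $k + 1/2$ for $\Gamma_0(4)$ that corresponds to $g$ \cite{Koh80}. Set $\langle h,h \rangle \coloneqq \frac{1}{6} \int_{\Gamma_0(4) \backslash \Hb} v^{k + 1/2} |h|^2 \, d\mu$ and
\begin{equation}
\label{eqn:gammadef}
\gamma_g(n) \coloneqq \left(\frac{\Gamma\left(k - \frac{1}{2}\right)}{4 (4\pi n)^{k - 1/2} \langle h,h \rangle}\right)^{\frac{1}{2}} c_h(n).
\end{equation}
Every positive integer $n \equiv 0,3 \pmod{4}$ can be written uniquely as $D\ell^2$ with $D \in \DD$ and $\ell \geq 1$.

\begin{theorem}[{Kohnen--Zagier \cite{KZ81}}]
For $D \in \DD$ and $\ell \geq 1$, we have that
\begin{gather}
\label{eqn:KZ}
\gamma_g(D)^2 = \frac{\pi^2}{2k - 1} \frac{L\left(\frac{1}{2},g \otimes \chi_{-D}\right)}{L(1,\sym^2 g)}, \\
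\label{eqn:Shimura}
\gamma_g(D\ell^2) = \gamma_g(D) \lambda_{g,D}(\ell), \qquad \lambda_{g,D}(\ell) \coloneqq \sum_{d \mid \ell} \frac{\mu(d) \chi_{-D}(d)}{\sqrt{d}} \lambda_g\left(\frac{\ell}{d}\right).
\end{gather}
\end{theorem}

Here \eqref{eqn:KZ} is \cite[Theorem 1]{KZ81}, rewritten by means of \eqref{eqn:norm} and the duplication formula. It shows that $M_g(X) = \sum_{D \in \DD,\, D \leq X} \gamma_g(D)^2$. The function $\lambda_{g,D}$ is multiplicative and satisfies $|\lambda_{g,D}(\ell)| \leq d_3(\ell)$.

\subsection{Kohnen's Summation Formula}

For a positive discriminant $\Delta$, let $\QQ_{\Delta}$ be the set of \emph{primitive} integral binary quadratic forms $Q = [a,b,c]$ with $b^2 - 4ac = \Delta$, $a \geq 1$, and $0 \leq b < 2a$. We attach to $Q$ the point
\begin{equation}
\label{eqn:points}
(x_Q,t_Q) \coloneqq \left(\frac{b}{2a},\frac{\sqrt{\Delta}}{2a}\right).
\end{equation}

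\begin{lemma}[{Kohnen \cite[Propositions 4 and 5]{Koh85}}]
\label{lem:Kohnen}
Let $D_1,D_2 \in \DD$. There are numbers $\psi(Q)$ with $|\psi(Q)| \leq 1$, depending on $k$, $D_1$, and $D_2$ but not on $n$, such that for all $n \geq 1$,
\[\sum_{g \in \BB_{2k}} \gamma_g(D_1) \gamma_g(D_2) \lambda_g(n) = \delta_{D_1,D_2} \frac{\chi_{-D_1}(n)}{\sqrt{n}} + \pi \sqrt{2} \sum_{Q \in \QQ_{D_1 D_2}} \frac{\psi(Q)}{\sqrt{a}} e(nx_Q) J_{k - \frac{1}{2}}(2\pi n t_Q).\]
\end{lemma}

\begin{proof}
The first of the cited propositions is the Petersson formula for the plus space. It states that for $m_1,m_2 \equiv 0,3 \pmod{4}$,
\[\sum_{g \in \BB_{2k}} \gamma_g(m_1) \gamma_g(m_2) = \delta_{m_1,m_2} \pm \pi \sqrt{2} \sum_{q = 1}^{\infty} H_q(m_1,m_2) J_{k - \frac{1}{2}}\left(\frac{\pi \sqrt{m_1 m_2}}{q}\right),\]
where the sign depends only on $k$ and $H_q$ is Kohnen's normalised Kloosterman sum. The second is the identity
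\[\sum_{d \mid (a,n)} \chi_{-D_1}(d) \left(\frac{a}{d}\right)^{\frac{1}{2}} H_{a/d}\left(D_2,\frac{D_1 n^2}{d^2}\right) = \sum_{\substack{0 \leq b < 2a \\ b^2 - 4ac = D_1 D_2}} \psi_0([a,b,c]) e\left(\frac{nb}{2a}\right).\]
Here $\psi_0$ is the genus character attached to $-D_1$, which takes values in $\{0,\pm 1\}$ and vanishes when $\gcd(a,b,c,D_1) > 1$. M\"{o}bius inversion in \eqref{eqn:Shimura} gives
\[\gamma_g(D_1) \lambda_g(n) = \sum_{d \mid n} \frac{\chi_{-D_1}(d)}{\sqrt{d}} \gamma_g\left(\frac{D_1 n^2}{d^2}\right).\]
We combine these three identities and write $a = dq$.

It remains to check that $\psi_0$ vanishes on imprimitive forms. If a prime $p$ divides $\gcd(a,b,c)$, then $D_1 D_2/p^2$ is a discriminant. Suppose that $p \nmid D_1$. Then $p^2 \mid D_2$, so that $p = 2$, $-D_1 \equiv 1 \pmod{4}$, and $-D_2/4 \equiv 2,3 \pmod{4}$. Thus $D_1 D_2/4 \equiv 2,3 \pmod{4}$, a contradiction. Hence $p \mid D_1$, and so $\psi_0([a,b,c]) = 0$.
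\end{proof}

\subsection{Saito--Kurokawa Lifts}

We recall the construction from \cite[Sections 4--6]{EZ85}. The form $h$ determines the Jacobi cusp form $\phi(\tau,z) \coloneqq \sum_{n,r} c_h(4n - r^2) e(n\tau + rz)$ of weight $k + 1$ and index $1$, and
\[F_g\begin{pmatrix} \tau & z \\ z & \tau' \end{pmatrix} = \sum_{m = 1}^{\infty} m^k \sum_{ad = m} \sum_{b \in \Z/d\Z} d^{-k - 1} \phi\left(\frac{a\tau + b}{d},az\right) e(m\tau').\]
The function $\phi_0(\tau) \coloneqq \phi(\tau,0)$ is a cusp form of weight $k + 1$ for $\Gamma$. At $z = 0$, the coefficient of $e(m\tau')$ above is the image of $\phi_0$ under the $m$-th Hecke operator. So if $\phi_0 = \sum_{f \in \BB_{k + 1}} b_f f$, then
\begin{equation}
\label{eqn:pullback}
F_g|_{z = 0}(\tau,\tau') = \sum_{f \in \BB_{k + 1}} b_f f(\tau) f(\tau').
\end{equation}
By work of Kohnen and Skoruppa \cite[Corollary to Theorem 2]{KS89} (see also \cite[Section 1.3]{LY14}), there is an absolute constant $C > 0$ such that
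\begin{equation}
\label{eqn:KS}
\langle F_g,F_g \rangle = C \frac{k!}{\pi^{k + 1}} L\left(\frac{3}{2},g\right) \langle h,h \rangle.
\end{equation}
Finally, we have the theta decomposition
\begin{equation}
\label{eqn:theta}
\phi_0 = h_0 \theta_0 + h_1 \theta_1, \qquad h_j(\tau) \coloneqq \sum_{n \equiv -j \ (\mathrm{mod}\ 4)} c_h(n) e\left(\frac{n\tau}{4}\right), \qquad \theta_j(\tau) \coloneqq \sum_{r \equiv j \ (\mathrm{mod}\ 2)} e\left(\frac{r^2 \tau}{4}\right).
\end{equation}
The vector $(h_0,h_1)$ transforms under $\Gamma$ with weight $k + 1/2$ and a unitary multiplier \cite[Section 5]{EZ85}. Therefore the function
\[\rho(\tau) \coloneqq \frac{v^{k + 1/2} \left(|h_0(\tau)|^2 + |h_1(\tau)|^2\right)}{4^{k + 1/2} \langle h,h \rangle}\]
is $\Gamma$-invariant.

\section{A Reciprocity Inequality}
\label{sect:reciprocity}

In this section, we bound the moment of $\GL_3 \times \GL_2$ $L$-functions in \eqref{eqn:Ichino} by a main term plus a dual moment of $\GL_2 \times \GL_1$ $L$-functions.

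\begin{theorem}
\label{thm:reciprocity}
For $g \in \BB_{2k}$, we have that
\begin{equation}
\label{eqn:reciprocity}
N(F_g) \ll (\log k)^{12} \Bigg(1 + k^{\frac{1}{2}} \sum_{\substack{D \in \DD \\ D \leq k}} \frac{\gamma_g(D)^2}{\sqrt{D}}\Bigg).
\end{equation}
Equivalently,
\[\sum_{f \in \BB_{k + 1}} L\left(\frac{1}{2},\sym^2 f \otimes g\right) \ll (\log k)^{12} \Bigg(k L(1,\sym^2 g) + k^{\frac{1}{2}} \sum_{\substack{D \in \DD \\ D \leq k}} \frac{L\left(\frac{1}{2},g \otimes \chi_{-D}\right)}{\sqrt{D}}\Bigg).\]
\end{theorem}

The bound \eqref{eqn:reduction} follows by splitting the sum over $D$ dyadically. We first record two properties of $\rho$ and its Fourier coefficients. Let $\FF$ be the standard fundamental domain for $\Gamma$.

\begin{lemma}
\label{lem:mass}
We have that $\int_{\FF} \rho \, d\mu = 1$ and that
\begin{equation}
\label{eqn:apriori}
\sum_{n \leq k} \gamma_g(n)^2 \ll 1.
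\end{equation}
\end{lemma}

\begin{proof}
Write $\nu \coloneqq k - 1/2$ and $\Gamma(a,x) \coloneqq \int_{x}^{\infty} t^{a - 1} e^{-t} \, dt$. Parseval's identity and \eqref{eqn:gammadef} show that for $\sigma,Y \geq 0$,
\begin{equation}
\label{eqn:strip}
\int_{Y}^{\infty} \int_{0}^{1} v^{\sigma} \rho(u + iv) \, \frac{du \, dv}{v^2} = \sum_{n = 1}^{\infty} \frac{\gamma_g(n)^2}{(\pi n)^{\sigma}} \frac{\Gamma(\nu + \sigma,\pi nY)}{\Gamma(\nu)}.
\end{equation}
Let $E(\tau,s)$ and $E_4(\tau,s)$ be the Eisenstein series at the cusp $\infty$ for $\Gamma$ and for $\Gamma_0(4)$. Their residues at $s = 1$ are $3/\pi$ and $1/(2\pi)$. Unfolding both shows that for $\sigma > 1$,
\[\int_{\FF} \rho(\tau) E(\tau,\sigma) \, d\mu = \frac{\Gamma(\nu + \sigma)}{\Gamma(\nu)} \sum_{n = 1}^{\infty} \frac{\gamma_g(n)^2}{(\pi n)^{\sigma}} = \frac{4^{\sigma - 1}}{\langle h,h \rangle} \int_{\Gamma_0(4) \backslash \Hb} v^{k + \frac{1}{2}} |h(\tau)|^2 E_4(\tau,\sigma) \, d\mu.\]
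Comparing residues at $\sigma = 1$ gives the first claim.

For the second, take $\sigma = 0$ and $Y = 1/10$ in \eqref{eqn:strip}. The region of integration is covered by a bounded number of translates of $\FF$, so the left-hand side is $O(1)$. For $n \leq k$, we have that $\pi n/10 \leq \nu/2$. Chebyshev's inequality for the gamma distribution gives $\Gamma(\nu,\nu/2)/\Gamma(\nu) \geq 1 - 4/\nu \geq 1/2$, and \eqref{eqn:apriori} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reciprocity}]
By \eqref{eqn:pullback} and \eqref{eqn:norm},
\[\langle F_g|_{z = 0},F_g|_{z = 0} \rangle = \sum_{f \in \BB_{k + 1}} |b_f|^2 \langle f,f \rangle^2 \ll \frac{k! (\log k)^3}{(4\pi)^{k + 1}} \langle \phi_0,\phi_0 \rangle.\]
Since $\theta_0$ and $\theta_1$ are bounded on $\FF$, the decomposition \eqref{eqn:theta} shows that $v^{k + 1} |\phi_0|^2 \ll 4^k \langle h,h \rangle v^{1/2} \rho$ on $\FF$. Dividing by \eqref{eqn:KS}, we obtain
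\begin{equation}
\label{eqn:height}
N(F_g) \ll (\log k)^3 \int_{\FF} v^{\frac{1}{2}} \rho \, d\mu.
\end{equation}

The part of $\FF$ with $v \leq 1$ contributes at most $1$ to the integral. The rest is given by \eqref{eqn:strip} with $\sigma = 1/2$ and $Y = 1$. For $a \geq 1$ and $x \geq 2a$, we have that $x^{a - 1} e^{-x} \leq \Gamma(a,x) \leq 2x^{a - 1} e^{-x}$. Hence for $n > k$,
\[(\pi n)^{-\frac{1}{2}} \Gamma\left(\nu + \tfrac{1}{2},\pi n\right) \leq 2\Gamma(\nu,\pi n).\]
By \eqref{eqn:strip} with $\sigma = 0$ and $Y = 1$, the terms with $n > k$ thus contribute at most $2$. For $n \leq k$, we use the bound $\Gamma(\nu + 1/2) \leq \nu^{1/2} \Gamma(\nu)$. With \eqref{eqn:Shimura}, this yields
\[\int_{\FF} v^{\frac{1}{2}} \rho \, d\mu \leq 3 + k^{\frac{1}{2}} \sum_{n \leq k} \frac{\gamma_g(n)^2}{\sqrt{n}} \leq 3 + k^{\frac{1}{2}} \sum_{\substack{D \in \DD \\ D \leq k}} \frac{\gamma_g(D)^2}{\sqrt{D}} \sum_{\ell \leq k} \frac{d_3(\ell)^2}{\ell}.\]
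The sum over $\ell$ is $O((\log k)^9)$, so \eqref{eqn:reciprocity} follows from \eqref{eqn:height}. The second formulation follows from \eqref{eqn:Ichino} and \eqref{eqn:KZ}.
\end{proof}

\section{Sums of Bessel Functions for the Short Range}

Lemma \ref{lem:Kohnen} leads us to sums of the form
\begin{equation}
\label{eqn:Phidef}
\Phi(x,t) \coloneqq \sum_{n \leq T} \beta_n e(nx) J_{\nu}(2\pi nt), \qquad |\beta_n| \leq 1.
\end{equation}
We bound the fourth moment of $\Phi$, first over a rectangle and then over a well-spaced set of points. In this section, $\nu$ is a real parameter and the coefficients $\beta_n$ are arbitrary.

\subsection{Asymptotics for Bessel Functions}

For $y > \nu$, set $\varphi(y) \coloneqq \sqrt{y^2 - \nu^2} - \nu \arccos(\nu/y)$, so that $y\varphi'(y) = \sqrt{y^2 - \nu^2}$.

\begin{lemma}
\label{lem:Bessel}
Uniformly for $\nu \geq 2$ and $y > 0$, we have that
\[J_{\nu}(y) = \mathbf{1}_{y > \nu + \nu^{1/3}} \sqrt{\frac{2}{\pi}} \frac{\cos\left(\varphi(y) - \frac{\pi}{4}\right)}{(y^2 - \nu^2)^{1/4}} + O\left(\nu^{-\frac{1}{3}} \left(1 + \frac{|y - \nu|}{\nu^{1/3}}\right)^{-\frac{3}{2}} + \nu^{-\frac{3}{2}}\right).\]
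\end{lemma}

\begin{proof}
We use the uniform approximation of $J_{\nu}$ by the Airy function \cite[Chapter 11, Section 10]{Olv97}. For $y > \nu + \nu^{1/3}$, it gives
\[J_{\nu}(y) = \sqrt{\frac{2}{\pi}} (y^2 - \nu^2)^{-\frac{1}{4}} \left(\cos\left(\varphi(y) - \frac{\pi}{4}\right) + O\left(\frac{1}{\varphi(y)} + \frac{1}{\nu}\right)\right).\]
If $y \leq 2\nu$, then $\varphi(y) \asymp \nu^{-1/2} (y - \nu)^{3/2}$, and the error is $O(\nu^{-1/3} ((y - \nu)/\nu^{1/3})^{-7/4})$. If $y \geq 2\nu$, then $\varphi(y) \gg \nu$, and the error is $O(\nu^{-3/2})$. For $y \leq \nu + \nu^{1/3}$, the same approximation gives $J_{\nu}(y) \ll \nu^{-1/3} \exp(-c_0 \nu^{-1/2} |y - \nu|^{3/2})$ for an absolute constant $c_0 > 0$.
\end{proof}

\subsection{An \texorpdfstring{$L^4$}{L4}-Estimate}

\begin{proposition}
\label{prop:L4}
Let $\nu \geq 2$, $1 \leq T \leq \nu^{3/2}$, and $0 < R \leq \nu^2$. For $\Phi$ as in \eqref{eqn:Phidef}, we have that
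\[\int_{R}^{2R} \int_{0}^{1} |\Phi(x,t)|^4 \, dx \, dt \ll (\log \nu)^6 \left(R + \frac{1}{R^3} + \frac{T^2}{\nu^2}\right).\]
\end{proposition}

\begin{proof}
We insert Lemma \ref{lem:Bessel} into \eqref{eqn:Phidef}. The points $2\pi nt$ have spacing $\asymp R$, so the error terms sum to $O(\nu^{-1/3} + R^{-1} + T\nu^{-3/2}) = O(1 + R^{-1})$. Their contribution to the integral is $O(R + R^{-3})$.

We write the cosine as a sum of two exponentials and split the main term into $O(\log \nu)$ pieces according to the condition
\begin{equation}
\label{eqn:Urange}
\nu + U < 2\pi nt \leq \nu + 2U,
\end{equation}
where $U = 2^m \nu^{1/3}$ with $m \geq 0$. Put $V \coloneqq \nu + U$. A piece is empty unless $V \leq 4\pi TR$. Let $w_n(t)$ be equal to $(4\pi^2 n^2 t^2 - \nu^2)^{-1/4}$ when \eqref{eqn:Urange} holds and to $0$ otherwise, so that $w_n(t) \ll (UV)^{-1/4}$. By H\"{o}lder's inequality, it is enough to show that
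\begin{equation}
\label{eqn:piece}
\int_{R}^{2R} \int_{0}^{1} \Bigg|\sum_{n \leq T} \beta_n w_n(t) e^{\pm i\varphi(2\pi nt)} e(nx)\Bigg|^4 \, dx \, dt \ll R + \frac{1}{R} + \frac{T^2 (\log \nu)^2}{\nu^2}.
\end{equation}

After expanding the fourth power and integrating over $x$, we are left with quadruples of the form $(n,n + j_1 + j_2,n + j_1,n + j_2)$ with entries in $[1,T]$. The left-hand side of \eqref{eqn:piece} is therefore at most
\begin{equation}
\label{eqn:quadruples}
\sum_{n,j_1,j_2} \left|\int_{R}^{2R} w_n(t) w_{n + j_1}(t) w_{n + j_2}(t) w_{n + j_1 + j_2}(t) e^{i\Omega(t)} \, dt\right|,
\end{equation}
where
\[\Omega(t) \coloneqq \varphi(2\pi (n + j_1 + j_2) t) - \varphi(2\pi (n + j_1) t) - \varphi(2\pi (n + j_2) t) + \varphi(2\pi nt).\]
For each $t$, we have that $\sum_n w_n(t)^2 \ll (1 + U/R)(UV)^{-1/2} \ll 1 + R^{-1}$. So the terms with $j_1 j_2 = 0$ contribute $O(R + R^{-1})$.

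Now suppose that $j_1 j_2 \neq 0$. The integrand is supported on the interval $I \subseteq [R,2R]$ on which all four entries satisfy \eqref{eqn:Urange}. For real $m > \nu/(2\pi t)$, we have that
\[\frac{\partial}{\partial t} \varphi(2\pi mt) = \frac{\sqrt{4\pi^2 m^2 t^2 - \nu^2}}{t}, \qquad \frac{\partial^2}{\partial m^2} \frac{\partial}{\partial t} \varphi(2\pi mt) = -\frac{4\pi^2 \nu^2 t}{(4\pi^2 m^2 t^2 - \nu^2)^{3/2}}.\]
Hence for $t \in I$,
\[\Omega'(t) = -4\pi^2 \nu^2 \int_{0}^{j_1} \int_{0}^{j_2} \frac{t}{(4\pi^2 (n + s_1 + s_2)^2 t^2 - \nu^2)^{3/2}} \, ds_2 \, ds_1.\]
The number $n + s_1 + s_2$ lies between the least and the greatest of the four entries, so it too satisfies \eqref{eqn:Urange}. The last integrand is thus positive and of size $\asymp R(UV)^{-3/2}$. It is also decreasing in $t$. Consequently, $\Omega'$ is monotonic on $I$ and
\[|\Omega'(t)| \asymp |j_1 j_2| R \nu^2 (UV)^{-\frac{3}{2}}.\]
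The amplitude in \eqref{eqn:quadruples} is monotonic on $I$ and is $O((UV)^{-1})$. By the first derivative test and the second mean value theorem, the integral in \eqref{eqn:quadruples} is
\[\ll \frac{(UV)^{1/2}}{|j_1 j_2| R \nu^2} \ll \frac{T}{|j_1 j_2| \nu^2},\]
since $U \leq V \ll TR$. Summing over $n \leq T$ and $0 < |j_1|,|j_2| \leq T$ gives \eqref{eqn:piece}.
\end{proof}

\subsection{A Discrete \texorpdfstring{$L^4$}{L4}-Estimate}

We pass to sums over points by the Sobolev inequality, as in Gallagher's proof of the large sieve \cite{Gal67}.

\begin{corollary}
\label{cor:discrete}
Let $\nu \geq 8$, $1 \leq T \leq \nu^{4/3}$, and $1/T \leq R \leq \nu$. Let $\mathcal{S} \subset [0,1] \times [R,4R]$ be a finite set having at most $B$ points in any closed axis-parallel square of side $1/T$. For $\Phi$ as in \eqref{eqn:Phidef}, we have that
\[\sum_{(x,t) \in \mathcal{S}} |\Phi(x,t)|^4 \ll B T^2 (\log \nu)^6 \left(R + \frac{1}{R^3} + \frac{T^2}{\nu^2}\right).\]
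\end{corollary}

\begin{proof}
The fundamental theorem of calculus in each variable, followed by H\"{o}lder's inequality, gives
\[|\Phi(x,t)|^4 \ll T^2 \int_{t}^{t + \frac{1}{T}} \int_{x}^{x + \frac{1}{T}} \left(|\Phi|^4 + \left|\frac{\partial_x \Phi}{T}\right|^4 + \left|\frac{\partial_t \Phi}{T}\right|^4 + \left|\frac{\partial_x \partial_t \Phi}{T^2}\right|^4\right).\]
As $(x,t)$ runs over $\mathcal{S}$, these squares lie in $[0,2] \times [R,8R]$ and cover each point at most $B$ times. Since $2J_{\nu}' = J_{\nu - 1} - J_{\nu + 1}$, each of the four functions is a linear combination, with bounded coefficients, of at most two sums of the form \eqref{eqn:Phidef} of order $\nu$ or $\nu \pm 1$. We apply Proposition \ref{prop:L4} to these sums with the parameters $R$, $2R$, and $4R$.
\end{proof}

\section{Bounds for Moments of Quadratic Twists in the Short Range}

\subsection{The Spacing of Quadratic Forms}

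For $A \geq 1$, let $\QQ_{\Delta}(A)$ be the set of $[a,b,c] \in \QQ_{\Delta}$ with $A/2 < a \leq A$.

\begin{lemma}
\label{lem:spacing}
Let $A,X,T \geq 1$.
\begin{enumerate}[leftmargin=*,label=\textup{(\arabic*)}]
\item We have that $\# \QQ_{\Delta}(A) \ll_{\e} A (A\Delta)^{\e}$.
\item As $Q$ runs over $\bigcup_{X^2/4 < \Delta \leq X^2} \QQ_{\Delta}(A)$, the points \eqref{eqn:points} are distinct and lie in $[0,1] \times [R,4R]$, where $R \coloneqq X/(4A)$. The number of them in any closed axis-parallel square of side $1/T$ is
\[\ll \left(1 + \frac{A^2}{T}\right) \left(1 + \frac{AX}{T}\right).\]
\end{enumerate}
\end{lemma}

\begin{proof}
The congruence $b^2 \equiv \Delta \pmod{4a}$ has $O(d(a) (a,\Delta)^{1/2})$ solutions modulo $2a$, and $\sum_{a \leq A} (a,\Delta)^{1/2} \leq A d(\Delta)$. This proves (1).

The ranges of $x_Q$ and $t_Q$ in (2) follow from \eqref{eqn:points}. Moreover,
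\[\frac{b}{a} = 2x_Q, \qquad \frac{c}{a} = x_Q^2 - t_Q^2,\]
and a primitive form with $a > 0$ is determined by these two ratios. The points are therefore distinct. Distinct fractions with denominators at most $A$ differ by at least $A^{-2}$. Within a square of side $1/T$, there are thus $O(1 + A^2/T)$ possibilities for $b/a$. Once $b/a$ is fixed, $c/a$ lies in an interval of length $O(R/T)$, which leaves $O(1 + A^2 R/T) = O(1 + AX/T)$ possibilities.
\end{proof}

\subsection{Bounds via Kohnen's Summation Formula}

\begin{proposition}
\label{prop:fourth}
For $g \in \BB_{2k}$ and $1 \leq X \leq k^{1/2}$, we have that
\[\sum_{\substack{D \in \DD \\ D \leq X}} \gamma_g(D)^4 \ll_{\e} k^{-1 + \e} X^{\frac{1}{2}}.\]
\end{proposition}

\begin{proof}
It is enough to bound the sum over $\DD(X) \coloneqq \DD \cap (X/2,X]$, and we may assume that $k$ is large. Fix $0 < \delta < 1/10$, on which all implied constants in this proof may depend. Put
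\[\nu \coloneqq k - \frac{1}{2}, \qquad T \coloneqq k^{1 + \delta}, \qquad A_0 \coloneqq 20 X k^{\delta}.\]

Let $\alpha(n)$ be as in Lemma \ref{lem:isolate}, and let $D_1,D_2 \in \DD(X)$. By \eqref{eqn:apriori}, we have that $\gamma_{g'}(D_1) \gamma_{g'}(D_2) \ll 1$ for every $g' \in \BB_{2k}$. Taking $\sigma$ large in Lemma \ref{lem:isolate} for the terms with $n > T$, we deduce that
\begin{equation}
\label{eqn:isolated}
\gamma_g(D_1) \gamma_g(D_2) = \sum_{n \leq T} \alpha(n) \sum_{g' \in \BB_{2k}} \gamma_{g'}(D_1) \gamma_{g'}(D_2) \lambda_{g'}(n) + O(k^{-100}).
\end{equation}
Taking $\sigma$ small instead shows that for $n \leq T$, we may write $\alpha(n) = C_{\delta} k^{-1 + \delta} \beta_n$ with $|\beta_n| \leq 1$. Let $\Phi$ be the sum \eqref{eqn:Phidef} formed with these coefficients. It does not depend on $D_1$ or $D_2$.

We apply Lemma \ref{lem:Kohnen} to the inner sum in \eqref{eqn:isolated}. The first term there is present only if $D_1 = D_2$, in which case it contributes $O(k^{-1/2 + 2\delta})$. For $a > A_0$ and $n \leq T$, the inequality $|J_{\nu}(y)| \leq (y/2)^{\nu}/\Gamma(\nu + 1) \leq (ey/2\nu)^{\nu}$ gives
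\[|J_{\nu}(2\pi nt_Q)| \leq \left(\frac{e\pi TX}{2\nu a}\right)^{\nu} \leq \left(\frac{A_0}{4a}\right)^{\nu}.\]
There are at most $2a$ forms in $\QQ_{D_1 D_2}$ with a given $a$, so the forms with $a > A_0$ contribute $O(k^{-100})$. Therefore
\begin{equation}
\label{eqn:product}
|\gamma_g(D_1) \gamma_g(D_2)| \ll \mathbf{1}_{D_1 = D_2} k^{-\frac{1}{2} + 2\delta} + k^{-1 + \delta} \sum_{A} \frac{1}{\sqrt{A}} \sum_{Q \in \QQ_{D_1 D_2}(A)} |\Phi(x_Q,t_Q)| + k^{-100},
\end{equation}
where $A$ runs over the $O(\log k)$ numbers $2^{-m} A_0 \geq 1$ with $m \geq 0$.

Fix such an $A$. Each $\Delta$ arises as $D_1 D_2$ in $O(k^{\delta})$ ways. H\"{o}lder's inequality and Lemma \ref{lem:spacing} (1) thus give
\begin{equation}
\label{eqn:Holder}
\sum_{D_1,D_2 \in \DD(X)} \Bigg(\frac{1}{\sqrt{A}} \sum_{Q \in \QQ_{D_1 D_2}(A)} |\Phi(x_Q,t_Q)|\Bigg)^4 \ll k^{4\delta} A \sum_{X^2/4 < \Delta \leq X^2} \sum_{Q \in \QQ_{\Delta}(A)} |\Phi(x_Q,t_Q)|^4.
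\end{equation}
Since $X^2 \leq k$ and $A \leq A_0$, we have that $A^2/T \ll k^{\delta}$ and $AX/T \ll 1$. By Lemma \ref{lem:spacing} (2), we may apply Corollary \ref{cor:discrete} with $B \ll k^{\delta}$ and $R = X/(4A)$. Here $k^{-\delta}/80 \leq R \leq k^{1/2}$, so that $R + R^{-3} + T^2 \nu^{-2} \ll k^{4\delta} R$. The right-hand side of \eqref{eqn:Holder} is therefore
\[\ll k^{4\delta} A \cdot k^{\delta} T^2 (\log k)^6 \cdot k^{4\delta} \frac{X}{A} \ll k^{2 + 12\delta} X.\]

Finally, we raise \eqref{eqn:product} to the fourth power and sum over $D_1,D_2 \in \DD(X)$, obtaining
\[\Bigg(\sum_{D \in \DD(X)} \gamma_g(D)^4\Bigg)^2 \ll k^{-2 + 8\delta} X + k^{-4 + 4\delta} (\log k)^4 k^{2 + 12\delta} X \ll k^{-2 + 17\delta} X.\]
As $\delta$ may be taken arbitrarily small, the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:second} and Proposition \ref{prop:ranges} (1)}

\begin{proof}
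Theorem \ref{thm:second} follows from Proposition \ref{prop:fourth}, the identity \eqref{eqn:KZ}, and the upper bound in \eqref{eqn:norm}. By the Cauchy--Schwarz inequality, we also have that
\[M_g(X) \leq X^{\frac{1}{2}} \Bigg(\sum_{\substack{D \in \DD \\ D \leq X}} \gamma_g(D)^4\Bigg)^{\frac{1}{2}} \ll_{\e} k^{-\frac{1}{2} + \e} X^{\frac{3}{4}}.\qedhere\]
\end{proof}

\section{Bounds for Moments of Quadratic Twists in the Long Range}

\subsection{Bounds via Amplification}

For $Z \geq 1$, define
\[\mathcal{A}_g(Z) \coloneqq \min_{D \in \DD} \sum_{\ell \leq Z} \lambda_{g,D}(\ell)^2.\]
The term $\ell = 1$ shows that $\mathcal{A}_g(Z) \geq 1$.

\begin{lemma}
\label{lem:amplify}
For $g \in \BB_{2k}$ and $1 \leq X \leq k$, we have that $M_g(X) \ll 1/\mathcal{A}_g(\sqrt{k/X})$.
\end{lemma}

\begin{proof}
Let $Z \coloneqq \sqrt{k/X}$. The integers $D\ell^2$ with $D \in \DD$, $D \leq X$, and $\ell \leq Z$ are distinct and at most $k$. So by \eqref{eqn:Shimura} and \eqref{eqn:apriori},
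\[\mathcal{A}_g(Z) M_g(X) \leq \sum_{\substack{D \in \DD \\ D \leq X}} \sum_{\ell \leq Z} \gamma_g(D\ell^2)^2 \leq \sum_{n \leq k} \gamma_g(n)^2 \ll 1.\qedhere\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:ranges} (2)}

\begin{proof}
For a prime $p$, the definition \eqref{eqn:Shimura} and the Hecke relation $\lambda_g(p^2) = \lambda_g(p)^2 - 1$ give
\begin{equation}
\label{eqn:Hecke}
\lambda_{g,D}(p) = \lambda_g(p) - \frac{\chi_{-D}(p)}{\sqrt{p}}, \qquad \lambda_g(p) \lambda_{g,D}(p) - \lambda_{g,D}(p^2) = 1.
\end{equation}
Since $|\lambda_g(p)| \leq 2$, the Cauchy--Schwarz inequality implies that $\lambda_{g,D}(p)^2 + \lambda_{g,D}(p^2)^2 \geq 1/5$. Therefore
\[\mathcal{A}_g(Z) \geq 1 + \frac{1}{5} \sum_{p \leq \sqrt{Z}} 1 \gg \frac{\sqrt{Z}}{\log 2Z}.\]
Lemma \ref{lem:amplify} now gives $M_g(X) \ll (X/k)^{1/4} \log k$.
\end{proof}

\section{Bounds for Moments of Quadratic Twists Outside an Exceptional Set}

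\subsection{Bounds via the Large Sieve}

We show that only boundedly many eigenforms have Hecke eigenvalues whose mean square over a given range of primes is far from $1$.

\begin{proposition}
\label{prop:Linnik}
Fix $\vartheta > 0$, let $K \geq 2$, and put $P \coloneqq K^{\vartheta}$. The set $\mathcal{E}$ of $g \in \bigcup_{k \leq K} \BB_{2k}$ for which
\begin{equation}
\label{eqn:exceptional}
\Bigg|\sum_{P < p \leq P^2} \frac{\lambda_g(p^2)}{p}\Bigg| \geq \frac{1}{3}
\end{equation}
has $O_{\vartheta}(1)$ elements.
\end{proposition}

\begin{proof}
All implied constants in this proof may depend on $\vartheta$, and we may assume that $K$ is large. Fix an even integer $m \geq 400 + 12/\vartheta$ and put $x \coloneqq P^m$, so that $x \geq K^{12} P^{400}$. Let $a_g(n) \coloneqq \mu(n)^2 \lambda_g(n^2)$, which is real and multiplicative with $|a_g(p)| \leq 3$. Let $\mathcal{N} \subset (x,x^2]$ be the set of products of $m$ distinct primes in $(P,P^2]$. Raising \eqref{eqn:exceptional} to the $m$-th power shows that for $g \in \mathcal{E}$,
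\begin{equation}
\label{eqn:power}
m! \sum_{n \in \mathcal{N}} \frac{a_g(n)}{n} \geq 3^{-m} - O\left(\frac{1}{P}\right) \gg 1.
\end{equation}

Let $\Pi \coloneqq \prod_{p < P} p$. The fundamental lemma of the sieve in dimension $9$ \cite[Lemma 6.3]{IK04} provides real weights $\xi_d$, supported on divisors $d \leq P^{100}$ of $\Pi$, such that $\xi_1 = 1$, $|\xi_d| \leq 1$, and
\begin{equation}
\label{eqn:sieve}
W(n) \coloneqq \sum_{d \mid n} \xi_d \geq 0, \qquad \sum_{d} \xi_d \prod_{p \mid d} \frac{9}{p + 9} \ll \prod_{p < P} \left(1 + \frac{9}{p}\right)^{-1}.
\end{equation}
Let $\Psi(n) \coloneqq e^{-n/x^3} - e^{-n/x} \geq 0$. For $n \in \mathcal{N}$, we have that $W(n) = 1$ and $\Psi(n) \geq 1/2$. Moreover, $\sum_{n \in \mathcal{N}} 1/n \ll 1$. Summing \eqref{eqn:power} over $g \in \mathcal{E}$ and applying the Cauchy--Schwarz inequality, we find that
\begin{equation}
\label{eqn:CS}
(\# \mathcal{E})^2 \ll \sum_{g,g' \in \mathcal{E}} S(g,g'), \qquad S(g,g') \coloneqq \sum_{n = 1}^{\infty} \frac{a_g(n) a_{g'}(n) W(n) \Psi(n)}{n}.
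\end{equation}

For the diagonal terms, we use the bounds $\Psi(n) \ll n^{-1/\log x}$ and $a_g(p)^2 \leq 9$. These give
\[S(g,g) \ll \prod_{p \geq P} \left(1 + \frac{9}{p^{1 + 1/\log x}}\right) \sum_{n \mid \Pi} \frac{9^{\omega(n)} W(n)}{n} \ll \prod_{p < P} \left(1 + \frac{9}{p}\right) \sum_{d} \xi_d \prod_{p \mid d} \frac{9}{p + 9} \ll 1,\]
where we have used \eqref{eqn:sieve} and the fact that $\log x \asymp \log P$.

Now let $g \neq g'$. As both forms have level one, neither is dihedral and neither is a twist of the other. Their symmetric square lifts are therefore cuspidal \cite{GJ78} and distinct \cite[Appendix]{DK00}. Hence $\mathcal{L}(s) \coloneqq L(s,\sym^2 g \otimes \sym^2 g')$ is entire \cite[Section 5.12]{IK04}. Its analytic conductor is $O((K(1 + |s|))^9)$ and its Satake parameters have absolute value $1$, so the convexity bound gives $\mathcal{L}(s) \ll K^2 |s|^2$ on $\Re(s) = 3/4$.

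Write $\mathcal{L}_p$ for the Euler factors of $\mathcal{L}$. For squarefree $d$, we have that $\sum_{d \mid n} a_g(n) a_{g'}(n) n^{-s} = \mathcal{L}(s) G_d(s)$, where the sum is over $n$ and
\[G_d(s) \coloneqq \prod_{p \mid d} \frac{a_g(p) a_{g'}(p) p^{-s}}{\mathcal{L}_p(s)} \prod_{p \nmid d} \frac{1 + a_g(p) a_{g'}(p) p^{-s}}{\mathcal{L}_p(s)}.\]
For $\Re(s) \geq 3/4$, the factors in the first product are $O(p^{-3/4})$ and those in the second are $1 + O(p^{-3/2})$. So $G_d$ is holomorphic and bounded there, uniformly in $d$. By Mellin inversion,
\[S(g,g') = \sum_{d} \xi_d \frac{1}{2\pi i} \int_{(1)} \mathcal{L}(1 + s) G_d(1 + s) \Gamma(s) (x^{3s} - x^s) \, ds.\]
The integrand has no pole at $s = 0$. Moving the contour to $\Re(s) = -1/4$ gives
\[S(g,g') \ll P^{100} K^2 x^{-\frac{1}{4}} \leq K^{-1}.\]

Thus \eqref{eqn:CS} reads $(\# \mathcal{E})^2 \ll \# \mathcal{E} + K^{-1} (\# \mathcal{E})^2$. For large $K$, this forces $\# \mathcal{E} \ll 1$.
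\end{proof}

\subsection{Proof of Proposition \ref{prop:ranges} (3)}

\begin{proof}
We may assume that $K$ is large in terms of $\eta$. Apply Proposition \ref{prop:Linnik} with $\vartheta = \eta/8$, and let $g \in \BB_{2k} \setminus \mathcal{E}$ with $K^{1/2} < k \leq K$. Since $\sum_{P < p \leq P^2} 1/p = \log 2 + o(1)$ and $\lambda_g(p)^2 = 1 + \lambda_g(p^2)$, we have that
\[\sum_{P < p \leq P^2} \frac{\lambda_g(p)^2}{p} \geq \log 2 - \frac{1}{3} - o(1) \geq \frac{1}{3}.\]
The primes with $|\lambda_g(p)| < 1/2$ contribute at most $1/5$ to this sum. As $\lambda_g(p)^2 \leq 4$, the sum of $1/p$ over the remaining primes is at least $1/30$. Hence for some $P_1 \in [P,P^2]$, there is a set $\mathcal{P}$ of $\gg P_1/\log P$ primes in $(P_1,2P_1]$ with $|\lambda_g(p)| \geq 1/2$. By \eqref{eqn:Hecke}, $|\lambda_{g,D}(p)| \geq 1/4$ for all $p \in \mathcal{P}$ and all $D \in \DD$.

Let $1 \leq Z \leq k$, and let $j \geq 0$ be the largest integer for which $(2P_1)^j \leq Z$, so that $j \ll_{\eta} 1$. We keep only those $\ell$ that are products of $j$ distinct primes in $\mathcal{P}$. By multiplicativity,
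\[\mathcal{A}_g(Z) \geq 16^{-j} \binom{\# \mathcal{P}}{j} \gg_{\eta} \frac{(2P_1)^j}{(\log K)^j} \geq \frac{Z}{2P_1 (\log K)^j} \gg_{\eta} Z k^{-\eta},\]
since $P_1 \leq K^{\eta/4} \leq k^{\eta/2}$. Lemma \ref{lem:amplify} now gives $M_g(X) \ll_{\eta} k^{\eta} (X/k)^{1/2}$ for all $1 \leq X \leq k$.
\end{proof}

\section{Conditional Improvements}
\label{sect:conditional}

We record two hypotheses under which Theorem \ref{thm:all} can be strengthened. Neither concerns the $\GL_3 \times \GL_2$ $L$-functions in \eqref{eqn:Ichino}.

\subsection{Improvements via a Zero-Free Half-Plane}

\begin{proposition}
Fix $0 < \delta \leq 1/2$. If $g \in \BB_{2k}$ is such that $L(s,\sym^2 g) \neq 0$ for $\Re(s) > 1 - \delta$, then $N(F_g) \ll_{\delta} (\log k)^{13 + 2/\delta}$.
\end{proposition}

\begin{proof}
We may assume that $k$ is large. Fix a nonzero smooth function $\Psi \geq 0$ supported in $[1/2,1]$. The function $L(s,\sym^2 g)$ has $O(\log k(2 + |t|))$ nontrivial zeros with imaginary part in $[t,t + 1]$, so the explicit formula \cite[Theorem 5.11]{IK04} gives
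\[\sum_{p} \lambda_g(p^2) (\log p) \Psi\left(\frac{p}{Z}\right) \ll Z^{1 - \delta} \log k\]
for $Z \geq 4$. This is $O(Z/\log k)$ when $Z \geq (\log k)^{2/\delta}$. By \eqref{eqn:Hecke}, $\lambda_{g,D}(p)^2 = 1 + \lambda_g(p^2) + O(p^{-1/2})$, so the prime number theorem shows that $\mathcal{A}_g(Z) \gg Z/\log Z$ in this range. For smaller $Z$, we use the bound $\mathcal{A}_g(Z) \geq 1$. Thus $\mathcal{A}_g(Z) \gg Z (\log k)^{-2/\delta}$ for all $1 \leq Z \leq k$, and the result follows from Lemma \ref{lem:amplify} and \eqref{eqn:reduction}.
\end{proof}

\subsection{Improvements via First Moment Bounds}

\begin{proposition}
Let $\vartheta \geq 0$, and suppose that
\[\sum_{\substack{D \in \DD \\ D \leq X}} L\left(\frac{1}{2},g \otimes \chi_{-D}\right) \ll_{\e} k^{\vartheta + \e} X\]
for all $1 \leq X \leq k$. Then $N(F_g) \ll_{\e} k^{\vartheta/3 + \e}$.
\end{proposition}

\begin{proof}
Write $Y \coloneqq k/X$. By the hypothesis, \eqref{eqn:Mdef}, \eqref{eqn:norm}, and Proposition \ref{prop:ranges} (2),
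\[Y^{\frac{1}{2}} M_g(X) \ll_{\e} k^{\e} \min\left\{k^{\vartheta} Y^{-\frac{1}{2}},Y^{\frac{1}{4}}\right\} \leq k^{\frac{\vartheta}{3} + \e}.\]
We conclude by \eqref{eqn:reduction}.
\end{proof}

Parts (1) and (2) of Proposition \ref{prop:ranges} show that $\vartheta = 3/8$ is admissible. A Weyl-strength bound on average, namely $\vartheta = 1/3$, would give the exponent $1/9$ in Theorem \ref{thm:all}.

\end{document}
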